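\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\xI}{x^{\mathrm{Ideal}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of Highly Robust Error Correction\\ by Convex Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real signal $x$ is sent as a codeword $Ax$. Some entries of the codeword are overwritten arbitrarily, and all of them are slightly perturbed. Cand\`es and Randall proved that a second-order cone program and a linear program each recover $x$ almost as well as if nothing had been overwritten.

We give one short, self-contained proof of both theorems, including their assertions about random coding matrices. The deterministic part is a single elementary inequality applied twice. It needs neither a partition of the error into blocks nor a convex decomposition into sparse vectors, and yet it reaches the sharp isometry threshold $1/\sqrt2$ of Cai and Zhang. The random part needs only Jensen's inequality and the volume of a ball. All constants are explicit and absolute.
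\end{abstract}

\section{Introduction}

Let $1\le n<m$, and let $A\in\R^{m\times n}$ have orthonormal columns. A sender encodes $x\in\R^n$ as $Ax$, and the receiver observes
\begin{equation}\label{eq:model}
 y=Ax+e+z .
\end{equation}
The vector $e$ of gross errors has at most $k$ nonzero entries, whose positions and sizes are unknown. The vector $z$ is small but may affect every entry. A receiver who knew $e$ could subtract it and apply least squares, obtaining
\[
 \xI=A^*(y-e)=x+A^*z .
\]
The aim is to come close to $\xI$ without knowing $e$.

For $z=0$, Cand\`es and Tao \cite{CT05} showed that $\ell_1$ minimization recovers $x$ exactly under a restricted isometry condition. Cand\`es and Randall \cite{CR} treated general $z$ with two convex decoders. They analyze the first with the stable recovery theorem of \cite{CRT} and the second with the theory of the Dantzig selector \cite{CT07}. Each analysis is followed by its own reduction to Gaussian matrices.

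Later work shortened the passage from restricted isometry to recovery in two ways. One cuts the error vector into blocks of decreasing size and compares each block with the preceding one \cite{C08,FR}. The other writes the tail of the error as a convex combination of sparse vectors, by an inductive construction \cite{CZ14,XX}. Our observation is that no decomposition is necessary. The tail only ever has to be paired with one vector, and that inner product can be bounded directly by subtracting a threshold.

Sections \ref{sec:socp} and \ref{sec:lp} state the two theorems, which contain Theorems 2.2 and 3.1 of \cite{CR}. Section \ref{sec:proofs} proves them without using any result from sparse recovery or random matrix theory. Section \ref{sec:discussion} compares the argument with earlier ones.

\section{Decoding by Second-Order Cone Programming}\label{sec:socp}

Throughout, $r=m-n$, and $P=I-AA^*$ is the orthogonal projection onto the complement of the range of $A$. The first decoder is
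\[
 (P_2)\qquad \min_{\tilde x,\tilde z}\ \|y-A\tilde x-\tilde z\|_{1}
 \quad\text{subject to}\quad \|\tilde z\|_{2}\le\eps,\quad A^*\tilde z=0 .
\]

\begin{definition}
Let $\delta_s$ be the least number such that
\[
 \Bigl|\frac mn\|A^*v\|_2^2-\|v\|_2^2\Bigr|\le\delta_s\|v\|_2^2
\]
for every $v\in\R^m$ with at most $s$ nonzero entries. Put $\eta_s=\delta_s/(\frac mn-1)$.
\end{definition}

The $\delta_s$ are the isometry constants used in \cite{CR}, and they are nondecreasing in $s$. We call $A$ \emph{uniformly random} if it consists of $n$ columns of a Haar distributed orthogonal matrix. The fraction of errors that such a matrix will correct is the unique root $\rho^*=\rho^*(n/m)$ in $(0,1)$ of
\begin{equation}\label{eq:rho}
 \rho\,\log\frac{11}{\rho}=\frac1{512}\Bigl(1-\frac nm\Bigr).
\end{equation}
The left side increases on $(0,1)$, and $\rho^*m$ is of order $r/(1+\log(m/r))$.

\begin{theorem}\label{thm:socp}
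Suppose that $\|Pz\|_2\le\eps$ and $\eta:=\eta_{2k}<1/\sqrt2$. Then every solution $(\hat x,\hat z)$ of $(P_2)$ satisfies
\begin{equation}\label{eq:socp}
 \|\hat x-x\|_2\le C_2\,\frac{\eps}{\sqrt{1-n/m}}+\|\xI-x\|_2
\end{equation}
with $C_2=2\sqrt{2+2\eta}/(1-\sqrt2\,\eta)$. In particular:
\begin{enumerate}
\item[(a)] If $\delta_{3k}+\frac12\delta_{2k}<\frac12(\frac mn-1)$, then \eqref{eq:socp} holds with $C_2=7$.
\item[(b)] If $A$ is uniformly random, then with probability at least $1-2\exp(-(m-n)/256)$, the bound \eqref{eq:socp} holds with $C_2=12$ simultaneously for all $k\le\rho^*m$ and all $x,e,z$ as above.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are the two assertions of \cite[Theorem 2.2]{CR}. The constant obtained there grows without bound as the hypothesis of (a) approaches equality. Here it stays below $7$.

\section{Decoding by Linear Programming}\label{sec:lp}

The second decoder constrains the small errors entry by entry:
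\[
 (P_\infty)\qquad \min_{\tilde x,\tilde z}\ \|y-A\tilde x-\tilde z\|_{1}
 \quad\text{subject to}\quad \|\tilde z\|_{\infty}\le\lambda,\quad A^*\tilde z=0 .
\]

\begin{theorem}\label{thm:lp}
Suppose that $\|Pz\|_\infty\le\lambda$ and $\eta:=\eta_{2k}<1/\sqrt2$. Then every solution $(\hat x,\hat z)$ of $(P_\infty)$ satisfies
\begin{equation}\label{eq:lp}
 \|\hat x-x\|_2\le C_1\sqrt k\,\frac{\lambda}{1-n/m}+\|\xI-x\|_2
\end{equation}
with $C_1=2\sqrt2/(1-\sqrt2\,\eta)$. In particular:
\begin{enumerate}
\item[(a)] If $\delta_{3k}+\delta_{2k}<\frac mn-1$, then \eqref{eq:lp} holds with $C_1=10$.
\item[(b)] If $A$ is uniformly random, then with probability at least $1-2\exp(-(m-n)/256)$, the bound \eqref{eq:lp} holds with $C_1=10$ simultaneously for all $k\le\rho^*m$ and all $x,e,z$ as above.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are the two assertions of \cite[Theorem 3.1]{CR}. The proof also covers the variant with individual constraints $|\tilde z_i|\le\lambda_i$. In that case one assumes $|(Pz)_i|\le\lambda_i$ for all $i$ and takes $\lambda=\max_i\lambda_i$ in \eqref{eq:lp}.

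\section{Proofs}\label{sec:proofs}

We first prove a bound common to the two decoders, then specialize it to each, and finally treat random matrices.

\subsection{Preliminaries}

For an index set $T$, the vector $v_T$ agrees with $v$ on $T$ and vanishes elsewhere. ``Largest entries'' refers to absolute values, with ties broken arbitrarily. Put
\[
 M=I-\frac mr\,P=\frac nr\Bigl(\frac mn\,AA^*-I\Bigr).
\]
By the second expression, $\eta_s$ is the largest operator norm of a principal submatrix of $M$ of size at most $s$. Since $MA=A$, we have $\eta_s\ge1$ for $s\ge m$. The hypothesis $\eta_{2k}<1/\sqrt2$ therefore implies $2k<m$.

\begin{lemma}\label{lem:key}
Let $1\le k\le m/2$. Let $T$ index the $k$ largest entries of $h\in\R^m$, and suppose that $\|h_{T^c}\|_1\le\|h_T\|_1$. Then for every $w\in\R^m$ there is a set $U\supset T$ of size $2k$ such that
\[
 \ip wh\le\sqrt2\,\|h_T\|_2\,\|w_U\|_2 .
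\]
\end{lemma}

\begin{proof}
Put $a=\|h_T\|_1/k$. Outside $T$, the numbers $|h_i|$ are at most $a$ and their sum is at most $ka$. Let $S$ index the $k$ largest entries of $w$ outside $T$, and let $\tau=\min_{i\in S}|w_i|$. Then
\begin{equation}\label{eq:threshold}
\begin{split}
 \sum_{i\notin T}|w_i||h_i|
 &\le\sum_{i\in S}(|w_i|-\tau)|h_i|+\tau\sum_{i\notin T}|h_i|\\
 &\le a(\|w_S\|_1-k\tau)+\tau ka=a\|w_S\|_1 .
\end{split}
\end{equation}
By Cauchy--Schwarz, $a\|w_S\|_1\le\|h_T\|_2\|w_S\|_2$. Hence
$\ip wh\le\|h_T\|_2(\|w_T\|_2+\|w_S\|_2)$, and we may take $U=T\cup S$.
\end{proof}

\begin{lemma}\label{lem:common}
Under the hypotheses of either theorem, there is a vector $v$ with at most $k$ nonzero entries and $\|v\|_2\le1$ such that
\begin{equation}\label{eq:common}
 \|\hat x-\xI\|_2\le\frac{\sqrt2}{1-\sqrt2\,\eta}\cdot\frac mr\cdot\ip{v}{Pz-\hat z}.
\end{equation}
\end{lemma}

\begin{proof}
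The pair $(\xI,Pz)$ is feasible, and its residual $y-A\xI-Pz$ equals $e$. So the optimal residual $\hat e=y-A\hat x-\hat z$ has $\|\hat e\|_1\le\|e\|_1$. Put
\[
 h=\hat e-e=A(\xI-\hat x)+(Pz-\hat z).
\]
The first term lies in the range of $A$ and the second is orthogonal to that range. Thus
\begin{equation}\label{eq:h}
 \|\hat x-\xI\|_2\le\|h\|_2,\qquad Ph=Pz-\hat z .
\end{equation}
If $h=0$, which is forced when $k=0$, take $v=0$. Otherwise let $T_0$ be the support of $e$. Since
\[
 \|e\|_1\ge\|e+h\|_1\ge\|e\|_1-\|h_{T_0}\|_1+\|h_{T_0^c}\|_1 ,
\]
the set $T_0$ carries at least half of the $\ell_1$ norm of $h$. Then so does the set $T$ of the $k$ largest entries of $h$, and Lemma \ref{lem:key} applies.

Taking $w=h$ in that lemma gives $\|h\|_2\le\sqrt2\,\|h_T\|_2$. Next take $w=Mh_T$. Since $T\subset U$, we obtain $w_U$ by applying the $U\times U$ submatrix of $M$ to $h_T$, so $\|w_U\|_2\le\eta\|h_T\|_2$. Therefore
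\begin{equation}\label{eq:main}
 \|h_T\|_2^2-\frac mr\ip{h_T}{Ph}=\ip{Mh_T}{h}\le\sqrt2\,\eta\,\|h_T\|_2^2 .
\end{equation}
With $v=h_T/\|h_T\|_2$, this reads $(1-\sqrt2\,\eta)\|h_T\|_2\le\frac mr\ip v{Ph}$. Together with $\|h\|_2\le\sqrt2\,\|h_T\|_2$ and \eqref{eq:h}, it gives \eqref{eq:common}.
\end{proof}

\subsection{The SOCP decoder}

The vector $Pz-\hat z$ is fixed by $P$ and has length at most $2\eps$. Also
$\|Pv\|_2^2=\frac rm(\|v\|_2^2-\ip{Mv}v)\le\frac rm(1+\eta)$. Hence
\[
 \ip v{Pz-\hat z}=\ip{Pv}{Pz-\hat z}\le2\eps\sqrt{(1+\eta)\,r/m}.
\]
Now \eqref{eq:common} and the triangle inequality give \eqref{eq:socp}. Since $\delta_{2k}\le\delta_{3k}$, the hypothesis of Theorem \ref{thm:socp}(a) implies $\eta<1/3$, and then $C_2<7$. \qed

\subsection{The LP decoder}

Here
\[
 \ip v{Pz-\hat z}\le\|v\|_1\,\|Pz-\hat z\|_\infty\le2\sqrt k\,\lambda ,
\]
so \eqref{eq:common} and the triangle inequality give \eqref{eq:lp}. The hypothesis of Theorem \ref{thm:lp}(a) implies $\eta<1/2$, and then $C_1<10$. \qed

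\subsection{Random coding matrices}

\begin{lemma}\label{lem:random}
If $A$ is uniformly random and $1\le s\le m$, then
\[
 \Prob(\eta_s>1/2)\le2\cdot8^s\binom ms\exp(-r/128).
\]
\end{lemma}

\begin{proof}
Choose a set of $s$ indices uniformly, and then a vector $u$ uniformly in the Euclidean unit ball of those coordinates, independently of $A$. We bound the probability of the event $F=\{|\ip{Mu}u|>1/4\}$ in two ways.

First fix $u\ne0$. Then $\ip{Mu}u=\|u\|_2^2(1-Z/r)$, where $Z=m\|Pu\|_2^2/\|u\|_2^2$. By rotation invariance we may realize $Z$ as $mY/\|g\|_2^2$, where $g\sim N(0,I_m)$ and $Y=g_1^2+\dots+g_r^2$. The length of $g$ is independent of its direction, so $\E[Y\mid Z]=Z$. For $|\theta|\le1/4$, Jensen's inequality gives
\[
 \E\exp(\theta Z)\le\E\exp(\theta Y)=(1-2\theta)^{-r/2}\le\exp(r\theta+2r\theta^2).
\]
Markov's inequality with $\theta=\pm1/16$ now yields
\[
 \Prob(F\mid u)\le\Prob(|Z-r|>r/4)\le2\exp(-r/128).
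\]

Next fix $A$ with $\eta_s>1/2$. There are a set $U$ of size $s$ and a unit vector $v$ supported on $U$ with $|\ip{Mv}v|=\eta_s$. With probability $8^{-s}/\binom ms$, the chosen set is $U$ and $u$ falls in the ball with center $\frac78v$ and radius $\frac18$. In that case $\|u-v\|_2\le1/4$, so
\[
 |\ip{Mu}u-\ip{Mv}v|=|\ip{M(u-v)}{u+v}|\le\eta_s/2 ,
\]
and $F$ occurs. Comparing the two bounds,
\[
 8^{-s}\binom ms^{-1}\,\Prob(\eta_s>1/2)\le\Prob(F)\le2\exp(-r/128).\qedhere
\]
\end{proof}

To prove part (b) of both theorems, let $k_0=\lfloor\rho^*m\rfloor$. We may assume $k_0\ge1$, since $\eta_0=0$. Take $s=2k_0$, which is at most $m$ because $\rho^*<1/512$. The bound $\binom ms\le(m/s)^s\exp(s)$ and \eqref{eq:rho} give
\[
 \log\Bigl[8^s\binom ms\Bigr]\le2k_0\log\frac{11m}{k_0}\le2m\rho^*\log\frac{11}{\rho^*}=\frac r{256}.
\]
By Lemma \ref{lem:random}, with probability at least $1-2\exp(-r/256)$ we have $\eta_{2k}\le1/2$ for all $k\le k_0$. This event depends only on $A$, and on it $C_2<12$ and $C_1<10$. \qed

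\section{Discussion}\label{sec:discussion}

What is new here is the proof. The deterministic estimates can also be deduced from a theorem of Cai and Zhang \cite{CZ14}, which gives the same threshold $1/\sqrt2$, the same $C_2$, and a value of $C_1$ larger by a factor $\sqrt2$. For general measurement matrices that threshold cannot be raised \cite{DG}.

The closest argument we know is Xu and Xu's proof \cite{XX} of an earlier recovery condition of Cai and Zhang \cite{CZ13}. The set $T$, the two bounds on the tail $h_{T^c}$, and the use of $h_T$ as a test vector all appear there. Xu and Xu then construct a convex decomposition of the tail into sparse vectors, removing one coordinate at a time. To reach $1/\sqrt2$, Cai and Zhang \cite{CZ14} combine such a decomposition with a quadratic identity for convex combinations and a tuned parameter. Later extensions continue to use the decomposition \cite{TG,Z26}.

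We replace the decomposition by its dual statement \eqref{eq:threshold}. That inequality is classical: it is the duality between the sum of the $k$ largest entries and the norm $\max(\|\cdot\|_\infty,\|\cdot\|_1/k)$; see \cite[Chapter IV]{B}. The quadratic identity and the parameter also disappear. The restrictions of $Mh_T$ to $T$ and to $S$ are two parts of one vector of length at most $\eta\|h_T\|_2$, and this alone produces the factor $\sqrt2$ in \eqref{eq:main}. The same inequality supplies the bound $\|h\|_2\le\sqrt2\,\|h_T\|_2$.

Our proof also drops the partition and the summation over blocks in \cite{C08,FR}. The short block argument of \cite{C08} requires $\eta<\sqrt2-1$. This covers the hypothesis of Theorem \ref{thm:socp}(a) but not that of Theorem \ref{thm:lp}(a). Block arguments can be pushed past $1/2$ with more work \cite{AS}.

The ingredients of Lemma \ref{lem:random} are known. Deducing restricted isometry from concentration for a single vector is the method of Baraniuk, Davenport, DeVore and Wakin \cite{BDDW}. The concentration bound is the one behind the Johnson--Lindenstrauss lemma \cite{DaG}, and comparing Haar and Gaussian objects through Jensen's inequality is a standard device; see \cite{T}. We use a random test vector in place of a net, in the spirit of Szarek's volume proof of Kashin's theorem \cite{S}. This one lemma replaces both random matrix arguments of \cite{CR}, and it treats all ratios $n/m$ at once.

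\end{document}
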